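\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}

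\title[Holes in the Odlyzko--Poonen set]{Infinitely many holes in the Odlyzko--Poonen set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the closure of the set of zeros of polynomials with coefficients $0$ and $1$. Odlyzko and Poonen conjectured in 1993 that it has holes other than the one around the origin. We prove that it has infinitely many, and that the same is true for coefficients in $\{0,1,\ldots,m\}$, for every $m\ge1$. For an explicit sequence of algebraic parameters we cover a loop in the associated attractor by six finite-capture charts, and we show that an enclosed point has no infinite inverse orbit. Stationary transport then produces a sequence of holes converging to each of these parameters. The holes have uncountably many accumulation points; for $m=1$ one of them is $\ii/\sqrt\varphi$, where $\varphi$ is the golden ratio. No step of the proof uses a computer.
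\end{abstract}

\maketitle

\section{Introduction}

The zeros of all polynomials with coefficients in a fixed finite set form an intricate subset of the plane. Pictures of such sets show many small holes, but a picture cannot decide whether they survive as the degree grows. To establish a hole one must exclude a point for all degrees at once, and surround it by a closed curve of limits of zeros.

Three coefficient sets are classical. For $\{-1,0,1\}$ one obtains, in the unit disk $\D$, the connectedness locus of Barnsley and Harrington~\cite{BH}. Its first hole was certified by Bandt~\cite{Bandt}, and infinitely many by Calegari, Koch, and Walker~\cite{CKW}. Espigule~\cite{Esp} extended the latter theorem to all symmetric intervals of integers; see also \cite{EspReg,Kew} for the interior and boundary of these loci. For $\{-1,1\}$, a hole was certified in~\cite{CKW}. For $\{0,1\}$, Odlyzko and Poonen~\cite{OP} proved that the closure of the zeros is path connected. They observed small holes numerically and conjectured that such holes exist; see also the account in~\cite[Section~2.6]{CKW}. To our knowledge, not even one has been established.

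This paper treats the third case, together with all larger intervals of nonnegative digits. Fix an integer $m\ge1$, put $D_m:=\{0,1,\ldots,m\}$, and let
\[
 \W_m:=\overline{\Bigl\{z\in\C:\ \sum_{j=0}^nd_jz^j=0\text{ for some }n\ge1,\ d_j\in D_m,\ d_0\ne0\Bigr\}}.
\]
The Odlyzko--Poonen set is $\W_1$. We work with the following standard description.

\begin{proposition}[Power-series formulation]\label{prop:series}
A point $z\in\D$ belongs to $\W_m$ if and only if $\sum_{j\ge0}d_jz^j=0$ for some digits $d_j\in D_m$ with $d_0\ne0$.
\end{proposition}

\begin{proof}
Such a series is not identically zero, so by Hurwitz's theorem each of its zeros in $\D$ is a limit of zeros of partial sums. Conversely, these series include the polynomials defining $\W_m$ and form a compact family for locally uniform convergence on $\D$. The set of their zeros is therefore closed in $\D$.
\end{proof}

In particular $0\notin\W_m$. By a \emph{hole} of $\W_m$ we mean a bounded component of $\C\setminus\W_m$ that does not contain $0$. Define $\rho\in(0,1)$, $\beta$, and $z_\infty$ by
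\[
 \rho^2+m\rho=1,\qquad \beta:=1/\rho=m+\rho,\qquad z_\infty:=\ii\sqrt\rho .
\]
For $m=1$, the number $\beta$ is the golden ratio and $z_\infty\approx0.786\,\ii$.

\begin{theorem}[Infinitely many holes]\label{thm:main}
For every $m\ge1$, every neighborhood of $z_\infty$ contains infinitely many holes of $\W_m$. In particular, the complement of the Odlyzko--Poonen set has infinitely many components.
\end{theorem}

The scheme of the proof is taken from~\cite{Esp}: build a loop from finitely many preimages of a self-covering trap, exclude an enclosed point by pruning its inverse tree, and repeat the configuration at all smaller scales by inserting a fixed block of digits. Other ingredients also have precedents. Self-covering rectangles near the imaginary axis go back to Solomyak and Xu~\cite{SX}, and the finite-capture language to Espigule and Juher~\cite{EJ}. Our passage from the attractor to the parameter plane is a version of the asymptotic similarity of Solomyak~\cite{Sol} and of the renormalization in~\cite{CKW}; compare~\cite{MY} for the digits $\pm1$.

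What is new is the base configuration, which we obtain by perturbing a rectangle. At $z_\infty$ the relevant attractor is a rectangle, and the marked point that detects $\W_m$ lies on its left side. For nearby parameters each side becomes a staircase, and the wall of each step carries smaller overhanging steps. We choose algebraic parameters $z_k\to z_\infty$ at which two things happen simultaneously. The marked point sits at an exposed corner, so that $\W_m$ is locally modeled on a corner of the attractor. In addition, an overhang presses against the floor below it. Floor and overhang overlap at two places and leave a vacancy in between. A single identity, \eqref{eq:key}, links the two events.

Section~\ref{sec:toolkit} introduces the marked point and the two notions used to certify holes. Section~\ref{sec:base} defines the parameters $z_k$ and constructs the loop and its vacancy. Section~\ref{sec:transport} shows that no other piece of the attractor fills the vacancy, and transports it to the parameter plane. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and studies the accumulation points of the holes. Appendix~\ref{app:words} contains the one finite verification that is needed.

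\section{Marked points, cones, and loop witnesses}\label{sec:toolkit}

\subsection*{Words and the attractor}
Throughout, $w:=-z^2$. Let $\Sigma$ be the set of series $b=\sum_{j\ge0}b_jw^j$ with $b_j\in D_m$. It is compact for coefficientwise convergence. Elements of $\Sigma^*:=\bigcup_{n\ge0}w^{-n}\Sigma$ are called \emph{words}. We use the same letter for a series and for its value at $w=-z^2$. Congruences modulo $w^n$ always refer to the series.

The \emph{value} and the \emph{weight} of a Laurent series $b$ with bounded coefficients are
\[
 V(b):=\sum_jb_j\rho^j,\qquad H(b):=\sum_jj\,b_j\rho^j .
\]
Both are linear, and both are continuous on each $w^{-n}\Sigma$. Moreover $V(ab)=V(a)V(b)$ and $H(ab)=H(a)V(b)+V(a)H(b)$. We need three particular words and one difference of words:
\begin{equation}\label{eq:words}
 e:=\frac m{1-w},\qquad \sigma:=\frac{mw}{1-w^2},\qquad s:=\sigma-1,\qquad
 r:=(m-1)w+w^2e=\sigma+ws.
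\end{equation}
With $L:=\beta+1$ and $J:=(1+\rho^2)/(1-\rho^2)>1$, one has
\begin{equation}\label{eq:values}
\begin{gathered}
 V(e)=L,\qquad V(\sigma)=V(r)=1,\qquad V(s)=0,\\
 H(\sigma)=H(s)=J,\qquad H(r)=(1+\rho)J.
\end{gathered}
\end{equation}

For $z\in\D\setminus\{0\}$ define the attractor, its cone, and the marked point by
\[
 E(z):=\{a+zb:a,b\in\Sigma\},\qquad C(z):=\{a+zb:a,b\in\Sigma^*\},\qquad p(z):=s+z\sigma .
\]
Thus $E(z)$ is the attractor of the maps $x\mapsto d+zd'+wx$ with $d,d'\in D_m$, and $wC(z)=C(z)$. An \emph{address} of $x\in E(z)$ is a pair $(a,b)\in\Sigma^2$ with $x=a+zb$. Addresses are the infinite branches of the inverse tree of $x$.

Fix a closed disk $\B\subset\D\setminus\{0\}$ centered at $z_\infty$ in which $z_\infty$ is the only zero of $s$. We take it so small that, for $z\in\B$ and $a,b\in\Sigma$,
\begin{align}
 |a+zb|&>\rho>\tfrac9{10}|w| &&\text{if }(a_0,b_0)\ne(0,0),\label{eq:B1}\\
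 \Repart\bigl(a+zb-p(z)\bigr)&>0 &&\text{if }a_0\ne0.\label{eq:B2}
\end{align}
This is possible by equicontinuity, since at $z_\infty$ the left sides are at least $\sqrt\rho$ and $1$, respectively.

\begin{proposition}[Marked-point criterion]\label{prop:marked}
For $z\in\B$ one has $z\in\W_m$ if and only if $p(z)\in E(z)$.
\end{proposition}

\begin{proof}
Given digits $d_j\in D_m$ with $d_0\ne0$, put $(a_0,b_0):=(d_0-1,d_1)$. For $j\ge1$ put $(a_j,b_j):=(d_{2j},d_{2j+1})$ if $j$ is even, and $(a_j,b_j):=(m-d_{2j},m-d_{2j+1})$ if $j$ is odd. Then
\[
 \sum_{j\ge0}d_jz^j=(1+a-\sigma)+z(b-\sigma)=a+zb-p(z).
\]
Every pair $(a,b)\in\Sigma^2$ with $a_0\le m-1$ arises in this way. By \eqref{eq:B2}, every address of $p(z)$ has $a_0=0$. Now apply Proposition~\ref{prop:series}.
\end{proof}

\begin{lemma}[Corners of the attractor]\label{lem:cone}
Let $z\in\B$.
\begin{enumerate}[label=(\roman*)]
\item If $x\in C(z)$ and $|x|\le9/10$, then $x\in E(z)$.
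\item One has $e+zE(z)\subset E(z)\subset e+zC(z)$.
\end{enumerate}
Moreover, the set $\{(z,x)\in\B\times\C:x\in C(z)\}$ is closed.
\end{lemma}

\begin{proof}
For (i), let $n\ge0$ be minimal with $w^nx\in E(z)$. If $n\ge1$, then \eqref{eq:B1} shows that an address of $w^nx$ has $a_0=b_0=0$, contrary to minimality. Part (ii) follows from the identities
\[
 e+z(a+zb)=(e-wb)+za,\qquad a+zb=e+z\bigl(b+zw^{-1}(e-a)\bigr).
\]
Finally, for $x$ in a bounded set, (i) gives a fixed $n$ such that $x\in C(z)$ is equivalent to $w^nx\in E(z)$. This condition is closed because $\Sigma$ is compact.
\end{proof}

\subsection*{Loop witnesses and corner parameters}
In the next two definitions $z_*$ is an interior point of $\B$. The first adapts the loop witnesses of~\cite{Esp} to the plane of the attractor.

\begin{definition}[Loop witness]\label{def:loop}
A point $x_*$ is \emph{captured} at $z_*$ if $x\in C(z)$ for all $(z,x)$ near $(z_*,x_*)$. A \emph{loop witness} at $z_*$ is a pair $(\Gamma,q)$, where $\Gamma$ is a Jordan curve of captured points and $q\notin C(z_*)$ lies in the bounded component of $\C\setminus\Gamma$.
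\end{definition}

By compactness of $\Gamma$ and the last assertion of Lemma~\ref{lem:cone}, a loop witness at $z_*$ is also a loop witness at every nearby parameter.

\begin{definition}[Corner parameter]\label{def:corner}
We call $z_*$ a \emph{corner parameter} if there is a rational function $u\in\mathbb Q(z)$ with a simple zero at $z_*$ such that, for all $z$ near $z_*$,
\[
 z\in\W_m\quad\Longleftrightarrow\quad u(z)\in C(z).
\]
\end{definition}

A corner parameter is algebraic. It belongs to $\W_m$ because $0\in C(z_*)$. Our task is to find corner parameters that carry loop witnesses.

\section{The base loop and its vacancy}\label{sec:base}

\subsection*{Base words}
To first order, the sides of the attractor near $z_\infty$ are described by the pairs $(V(b),H(b))$. These pairs form a self-affine set for a Jordan block, of the kind that arises in the study of double zeros~\cite{SS}. We compare this set with its translate by $(1,J)$. The next lemma, proved in Appendix~\ref{app:words}, says that the two interpenetrate above two abscissas and are separated above an intermediate one.

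\begin{lemma}[Two overlaps and a gap]\label{lem:words}
There are real numbers $1<y_1<y_*<y_2$ and $h_*$, and words $b^{(1)},\ldots,b^{(4)}$ whose digits are not eventually constant, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $l=1,2$,
\[
 V(b^{(2l-1)})=1+V(b^{(2l)})=y_l,\qquad H(b^{(2l-1)})>J+H(b^{(2l)}).
\]
\item Every word with $V(b)=y_*$ satisfies $H(b)<h_*$. Every word with $1+V(b)=y_*$ satisfies $J+H(b)>h_*$.
\end{enumerate}
\end{lemma}

Fix these data, and then fix an integer $M\ge4$ with
\begin{equation}\label{eq:M}
 \rho^{M-4}\bigl(JMy_2+|h_*|+J\bigr)<\tfrac14 .
\end{equation}

\subsection*{Base parameters}
For even $k\ge2$ set
\begin{equation}\label{eq:Fk}
 F_k(z):=s+z\sigma w^k-w^{2k+M}r,\qquad \delta:=\rho^{k+1/2}/J,
\end{equation}
and for real $y,h$ write
\[
 \pt yh:=y-\ii\delta h .
\]
All asymptotic notation refers to $k\to\infty$ through even integers, with $m$ and $M$ fixed.

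\begin{lemma}[First-order expansions]\label{lem:asymptotics}
For large $k$, the function $F_k$ has exactly one zero $z_k$ in $\B$. It is simple, and $0<|z_k-z_\infty|\le\delta$. At $z=z_k$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $w=\rho\,(1-\ii\delta+o(\delta))$ and $zw^k=\ii J\delta+o(\delta)$.
\item Uniformly for $|j|\le4k$, one has $w^j=\rho^j(1+o(1))$ and $\Impart w^j=-j\delta\rho^j(1+o(1))$.
\item For fixed $n$, uniformly in $b\in w^{-n}\Sigma$, one has $b=\pt{V(b)}{H(b)}+o(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F_k\to s$ uniformly on $\B$, and $z_\infty$ is a simple zero of $s$ because $H(s)\ne0$. Hurwitz's theorem gives a unique zero $z_k$, which is simple and tends to $z_\infty$. At $z_k$ write $w=\rho(1+\eps)$. Then $s=J\eps(1+o(1))$, whereas $F_k=0$ gives $s=-zw^k(1+o(1))$. Hence $\eps$ is exponentially small, and $w^j=\rho^j(1+o(1))$ for $|j|\le4k$. It follows that $\eps=-\ii\delta(1+o(1))$. This gives (i) and (ii), and also $|z_k-z_\infty|\sim\sqrt\rho\,\delta/2$. Part (iii) is Taylor's formula at $w=\rho$.
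\end{proof}

Until the end of the proof of Theorem~\ref{thm:base}, the integer $k$ is large and $z=z_k$, unless we explicitly let $z$ vary. We abbreviate $E(z_k)$ and $C(z_k)$ to $E$ and $C$.

\begin{lemma}[Contact identity]\label{lem:key}
Put $\tau:=r(1+zw^{k+1})$. Then
\begin{equation}\label{eq:key}
 zs=w^{k+1}r+zw^{2k+2}\sigma+zw^{2k+M}\tau,
\end{equation}
and $\tau=\pt1J+o(\delta)$.
\end{lemma}

\begin{proof}
Multiplying $s=-z\sigma w^k+w^{2k+M}r$ by $z$ gives $zs=w^{k+1}\sigma+zw^{2k+M}r$. Using $\sigma=r-ws$ and the same formula for $s$ once more, we get
\[
 w^{k+1}\sigma=w^{k+1}r+zw^{2k+2}\sigma-w^{3k+M+2}r .
\]
Since $-w^{3k+M+2}=zw^{2k+M}\cdot zw^{k+1}$, this proves \eqref{eq:key}. The expansion of $\tau$ follows from $r=\pt1{(1+\rho)J}+o(\delta)$ and $zw^{k+1}=\pt0{-\rho J}+o(\delta)$.
\end{proof}

In a suitable coordinate $\xi$, given in \eqref{eq:Phi}, the overhang will be the set $\{\xi\in C\}$ and the floor will be the set $\{z(\xi-\tau)\in C\}$. The rest of this section finds a loop and a vacancy in their union.

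\subsection*{Finite-capture charts}

\begin{lemma}[Rectangular trap]\label{lem:trap}
There is a constant $K>0$, depending only on $m$, such that for large $k$ the rectangle
\[
 T:=I+z_\infty I,\qquad I:=[K\delta,L-K\delta],
\]
is contained in $E(z)$ for every $z$ with $|z-z_\infty|\le2\delta$.
\end{lemma}

\begin{proof}
Let $I':=[\beta K\delta,L-\beta K\delta]$. The intervals $d+\rho I'=d+[K\delta,1+\rho-K\delta]$, $d\in D_m$, cover $I$ as soon as $2K\delta\le\rho$. So for $x\in T$ there are $d,d'\in D_m$ with $(x-d-z_\infty d')/\rho\in I'+z_\infty I'$. This point differs from $(x-d-zd')/w$ by $O(\delta)$, with a constant independent of $K$. Choose $K$ so that the difference is at most $\sqrt\rho\,(\beta-1)K\delta$. Then $(x-d-zd')/w\in T$. Iterating gives a bounded inverse orbit, and hence an address, of $x$.
\end{proof}

Let $n\in\Z$, and let $v$ be a word, possibly zero, that involves only exponents less than $n$. Given a constant $K'$, define
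\[
 I_{v,n}:=\bigl(V(v),V(v)+L\rho^n\bigr),\qquad \Delta_n:=(K'+|n|L)\rho^n,
\]
and the two open charts
\[
 \U^-_{v,n}:=I_{v,n}\times\bigl(-\infty,H(v)-\Delta_n\bigr),\qquad
 \U^+_{v,n}:=I_{v,n}\times\bigl(H(v)+\Delta_n,\infty\bigr).
\]
These sets do not depend on $k$.

\begin{lemma}[Chart inclusion]\label{lem:charts}
One can choose $K'$, depending only on $m$, so that the following holds for all $v$ and $n$ as above. If $S\subset\U^-_{v,n}$ is compact, then for large $k$ all points $\pt yh$ with $(y,h)\in S$ are captured at $z_k$. If $S\subset\U^+_{v,n}$ is compact, the same is true of the points $z\pt yh$.
\end{lemma}

\begin{proof}
Put $x:=w^{-n}(\pt yh-v)$. By Lemma~\ref{lem:asymptotics}, uniformly on $S$,
\[
 x=\pt{x_1}{x_2}+o(\delta),\qquad x_1:=\beta^n(y-V(v)),\quad x_2:=\beta^n(h-H(v))-nx_1 .
\]
Here $x_1$ stays in a compact subset of $(0,L)$ and $x_2$ is bounded. In the first case $x_2<-K'$, so $x$ is interior to $T$ for large $k$ if $K'>K$. In the second case $x_2>K'$, and for large $k$
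\[
 \bigl|zx-(\sqrt\rho\,\delta x_2+z_\infty x_1)\bigr|\le(L+1)\delta .
\]
So $zx$ is interior to $T$ if $\sqrt\rho\,K'>K+L+1$. At every parameter, $v+w^nE(z)$ and $zv+w^nE(z)$ are subsets of $C(z)$. Both claims now follow from Lemma~\ref{lem:trap}.
\end{proof}

\begin{proposition}[Base six-chart loop]\label{prop:loop}
There is $h_0>|h_*|$ such that the rectangle $\mathcal Q:=[y_1,y_2]\times[-h_0,h_0]$ has the following property for large $k$. If $(y,h)\in\partial\mathcal Q$ and $\xi=\pt yh$, then $\xi$ or $z(\xi-\tau)$ is captured at $z_k$.
\end{proposition}

\begin{proof}
Let $v^{(j)}$ be the part of $b^{(j)}$ with exponents less than $n$. Since the digits of $b^{(j)}$ are not eventually constant, $V(b^{(j)})\in I_{v^{(j)},n}$. As $n\to\infty$ we have $H(v^{(j)})\to H(b^{(j)})$ and $\Delta_n\to0$. By Lemma~\ref{lem:words}(i), we can therefore fix $n$ so that, for $l=1,2$, the whole line $y=y_l$ is covered by
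\[
 \U^-_{v^{(2l-1)},n}\qquad\text{and}\qquad(1,J)+\U^+_{v^{(2l)},n}.
\]
Next fix $n'<0$ with $L\rho^{n'}>y_2$. Recall that $y_1>1$. For $h_0$ large, the bottom side of $\mathcal Q$ lies in $\U^-_{0,n'}$ and the top side lies in $(1,J)+\U^+_{0,n'}$.

These six open sets cover $\partial\mathcal Q$, so $\partial\mathcal Q$ is a union of six compact sets, one in each of them. By Lemma~\ref{lem:key}, $\xi-\tau=\pt{y-1+o(1)}{h-J+o(1)}$. It remains to apply Lemma~\ref{lem:charts} to small compact neighborhoods of the six sets, translated by $-(1,J)$ in the three cases involving $\U^+$.
\end{proof}

\subsection*{The vacancy}

\begin{lemma}[Edge enclosure]\label{lem:edge}
Fix $n\ge0$, and let $a,b\in w^{-n}\Sigma$. The following hold uniformly in $a,b$ and in $(y,h)$ from a bounded set.
\begin{enumerate}[label=(\roman*)]
\item If $z\pt yh=a+zb$, then $V(a)=O(\delta)$, $V(b)=y+o(\delta)$, and $H(b)\le h+o(1)$.
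\item If $\pt yh=a+zb$, then $V(b)=O(\delta)$, $V(a)=y+o(\delta)$, and $H(a)\ge h-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\pt yh-b=a/z$, and the imaginary parts give $V(a)=O(\delta)$. Thus the lowest exponent occurring in $a$ tends to infinity, so $H(a)=o(1)$. Lemma~\ref{lem:asymptotics}(iii) now gives
\[
 y-V(b)-\ii\delta\bigl(h-H(b)\bigr)=-\ii V(a)/\sqrt\rho+o(\delta).
\]
Since $V(a)\ge0$, the claim follows. In (ii), the same argument gives $V(b)=O(\delta)$ and $y-V(a)-\ii\delta(h-H(a))=\ii\sqrt\rho\,V(b)+o(\delta)$.
\end{proof}

\begin{proposition}[Base vacancy]\label{prop:vacancy}
Let $\xi_*:=\pt{y_*}{h_*}$. For large $k$, neither $\xi_*$ nor $z(\xi_*-\tau)$ belongs to $C$.
\end{proposition}

\begin{proof}
Both points are bounded in $k$. By Lemma~\ref{lem:cone}(i), if either lies in $C$, it has the form $a+zb$ with $a,b\in w^{-n}\Sigma$ for a fixed $n$. Suppose that $\xi_*\in C$ for infinitely many $k$. Then Lemma~\ref{lem:edge}(ii) and compactness give a word with value $y_*$ and weight at least $h_*$. If instead $z(\xi_*-\tau)\in C$ infinitely often, Lemma~\ref{lem:edge}(i) gives a word with value $y_*-1$ and weight at most $h_*-J$. Lemma~\ref{lem:words}(ii) excludes both.
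\end{proof}

\section{Inverse-tree extinction and stationary transport}\label{sec:transport}

\subsection*{Two pruning rules}
We must follow inverse trees to a depth proportional to $k$. Two rules suffice, and both are uniform in the depth.

\begin{lemma}[Pruning at a tip]\label{lem:tip}
Let $0\le n\le2k$, and let $(a,b)$ be an address of $w^n(r+wx)$, where $x\in\C$.
\begin{enumerate}[label=(\roman*)]
\item One has $\Impart x\ge-o(\delta)$, uniformly in $n$, $a$, and $b$.
\item If $k$ is large and $|x|\le\rho^2\delta$, then $a\equiv(m-1)w^{n+1}$ and $b\equiv0\pmod{w^{n+2}}$. Moreover $x/z\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a'_j:=a_{j+n+1}$ and $b'_j:=b_{j+n+1}$ for $j\ge-n-1$. Dividing by $w^{n+1}$ gives
\begin{equation}\label{eq:tip}
 x=(a'_0-m+1)+\sum_{j<0}a'_jw^j-\sum_{j>0}(m-a'_j)w^j+\sum_jb'_jzw^j .
\end{equation}
The terms with $j>3k$ add up to $O(\delta^3)$. By Lemma~\ref{lem:asymptotics}(ii), every other term, taken with its sign, has nonnegative imaginary part. This proves (i).

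Now let $|x|\le\rho^2\delta$. Up to factors $1+o(1)$, the contribution to $\Impart x$ of a digit $a'_j\ne0$ with $j<0$ is at least $\beta\delta$, and that of a digit $b'_j\ne0$ with $j\le0$ is at least $\sqrt\rho$. Likewise $a'_1\ne m$ contributes at least $\rho\delta$, and $a'_2\ne m$ at least $2\rho^2\delta$. Each of these exceeds $\rho^2\delta$ by a fixed factor, so none occurs. The real part of \eqref{eq:tip} then gives
\[
 |a'_0-m+1|\le\rho^3L+o(1)=\rho^2+\rho^3+o(1)<1 .
\]
Hence $a'_0=m-1$, and the congruences hold. They show that $r+wx=(m-1)w+w^2x'$ with $x'\in E$. Thus $x=w(x'-e)\in zC$ by Lemma~\ref{lem:cone}(ii).
\end{proof}

For $j\ge0$ define
\[
 P_j(\zeta):=z\sigma(1-w^{2j})+zw^{2j}\zeta .
\]
Note that $\sigma(1-w^{2j})=mw+mw^3+\cdots+mw^{2j-1}$ is a finite word, and that
\begin{equation}\label{eq:Prec}
 P_0(\zeta)=z\zeta,\qquad P_j(\zeta)=zmw+w^2P_{j-1}(\zeta).
\end{equation}

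\begin{lemma}[Forced periodic prefix]\label{lem:prefix}
The following holds for large $k$. Let $1\le j\le k+1$, let $\zeta=\pt yh$ with $|y|,|h|\le1/4$, and let $(a,b)$ be an address of $P_j(\zeta)$. If $j=k+1$, assume in addition that $b_0=0$. Then
\[
 a=w^{2j}\tilde a,\qquad b=\sigma(1-w^{2j})+w^{2j}\tilde b,
\]
where $(\tilde a,\tilde b)$ is an address of $z\zeta$.
\end{lemma}

\begin{proof}
By \eqref{eq:Prec} and induction on $j$, it suffices to show that $a_0=a_1=b_0=0$ and $b_1=m$. All estimates below are uniform in $j$ and $\zeta$. Lemma~\ref{lem:asymptotics}(iii), applied to $\sigma$ and $w^{2j}$, gives
\[
 P_j(\zeta)/z=\bigl\langle1-\rho^{2j}(1-y),\ J-\rho^{2j}\bigl(2j(1-y)+J-h\bigr)\bigr\rangle+o(\delta).
\]
By Lemma~\ref{lem:edge}(i), $V(a)=O(\delta)$, so $a_0=a_1=0$. The same lemma gives
\begin{equation}\label{eq:VH}
 V(b)=1-\rho^{2j}(1-y)+o(\delta),\qquad H(b)\le J-\rho^{2j}\bigl(2j(1-y)+J-h\bigr)+o(1).
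\end{equation}
Two cases remain to be excluded.

\emph{Case $b_0\ge1$.} Then $j\le k$, and $(a,b-1)$ is an address of $P_j(\zeta)-z=zs-zw^{2j}(\sigma-\zeta)$. By \eqref{eq:key}, this point equals $w^{k+1}(r+wx)$ with
\[
 x=zw^{2j-k-2}\Bigl(w^{2(k-j)}(w^2\sigma+w^M\tau)-\sigma+\zeta\Bigr).
\]
The bracket is within $o(1)$ of a bounded real number that is at most $\rho^2+\rho^4-3/4<-1/5$; here we use $M\ge4$ and $\rho<0.62$. The factor in front of it is $\ii\rho^{2j-k-3/2}(1+o(1))$. Since $j\le k$, we get $\Impart x\le-\rho^{k-3/2}/6\le-\delta/6$. This contradicts Lemma~\ref{lem:tip}(i).

\emph{Case $b_0=0$ and $b_1\le m-1$.} Then $c:=r-b$ belongs to $\Sigma$. From \eqref{eq:values}, \eqref{eq:VH}, and $k\delta\to0$ we obtain
\[
 H(c)-(2j+1)V(c)\ge\rho J+\rho^{2j}(J-1+y-h)-o(1).
\]
On the other hand, every $c\in\Sigma$ satisfies
\[
 H(c)-(2j+1)V(c)\le\sum_{l\ge2j+2}(l-2j-1)m\rho^l=\rho^{2j}\bigl(H(r)-V(r)\bigr)=\rho^{2j}(J+\rho J-1).
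\]
Therefore $\rho J(1-\rho^{2j})\le\rho^{2j}(h-y)+o(1)\le\rho^2/2+o(1)$. This is impossible, because the left side is at least $\rho(1-\rho^2)=m\rho^2$.
\end{proof}

\subsection*{Certification of the base parameters}

\begin{theorem}[Corner parameters with loop witnesses]\label{thm:base}
For every sufficiently large even $k$,
\begin{enumerate}[label=(\roman*)]
\item there is a loop witness at $z_k$;
\item $z_k$ is a corner parameter.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:key}, the following two expressions define the same complex affine map:
\begin{equation}\label{eq:Phi}
 \Phi(\xi):=z+w^{k+1}r+zw^{2k+M}\xi=P_{k+1}\bigl(w^{M-2}(\xi-\tau)\bigr).
\end{equation}
Let $\Gamma:=\{\Phi(\pt yh):(y,h)\in\partial\mathcal Q\}$ and $q:=\Phi(\xi_*)$. Then $\Gamma$ is a Jordan curve surrounding $q$.

To see that $\Gamma$ consists of captured points, let $z$ vary near $z_k$ and consider the invertible affine maps
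\begin{align*}
 A_z(x)&:=z+(m-1)w^{k+2}+w^{k+3}\bigl(e+z\,w^{k+M-3}x\bigr),\\
 A'_z(x)&:=z\sigma(1-w^{2k+2})+w^{2k+2}\,w^{M-2}x .
\end{align*}
If $x\in C(z)$ and $|x|\le2y_2$, then $w^{k+M-3}x$ and $w^{M-2}x$ lie in $E(z)$, by \eqref{eq:M} and Lemma~\ref{lem:cone}(i). Hence $A'_z(x)\in E(z)$, and also $A_z(x)\in E(z)$ by Lemma~\ref{lem:cone}(ii). Both maps depend continuously on $z$, so they send captured points of modulus less than $2y_2$ to captured points. At $z=z_k$ we have
\[
 \Phi(\xi)=A_z(\xi)=A'_z\bigl(z(\xi-\tau)\bigr).
\]
Proposition~\ref{prop:loop} now shows that every point of $\Gamma$ is captured.

Suppose that $q\in C$. Since $|q|\to\sqrt\rho<9/10$, the point $q$ has an address $(a,b)$. Assume first that $b_0=0$. We have $q=P_{k+1}(\zeta)$ with
\[
 \zeta=w^{M-2}(\xi_*-\tau)=\rho^{M-2}\bigl\langle y_*-1,\ (M-2)(y_*-1)+h_*-J\bigr\rangle+o(\delta).
\]
By \eqref{eq:M}, Lemma~\ref{lem:prefix} applies. It gives $z\zeta\in E$, so $z(\xi_*-\tau)\in C$. Assume next that $b_0\ge1$. Then $(a,b-1)$ is an address of $q-z=w^{k+1}(r+wx)$, where
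\[
 x=zw^{k+M-2}\xi_*,\qquad |x|=J\rho^{M-2}y_*\,\delta\,(1+o(1))<\rho^2\delta
\]
by \eqref{eq:M}. Lemma~\ref{lem:tip}(ii) gives $\xi_*\in C$. Both conclusions contradict Proposition~\ref{prop:vacancy}, so $(\Gamma,q)$ is a loop witness.

(ii) The equation $F_k(z_k)=0$ says that $p(z_k)=P_{k/2}(\zeta)$ with $\zeta=w^{k+M}r/z$. By \eqref{eq:M},
\[
 |\zeta|=J\rho^{M-1}\delta\,(1+o(1))<\delta/4 .
\]
Apply Lemma~\ref{lem:prefix}, and then Lemma~\ref{lem:tip}(ii) with $n=k+M$ and $x=0$. With $N:=2k+M+2$, they show that every address of $p(z_k)$ satisfies
\begin{equation}\label{eq:prefix}
 a\equiv(m-1)w^{N-1},\qquad b\equiv\sigma(1-w^k)\pmod{w^N}.
\end{equation}
Now fix $k$ and let $z$ vary. The pairs violating \eqref{eq:prefix} form a compact subset of $\Sigma^2$. Hence \eqref{eq:prefix} holds for every address of $p(z)$ when $z$ is close to $z_k$.

The function $u:=F_k/(zw^N)\in\mathbb Q(z)$ has a simple zero at $z_k$, and \eqref{eq:Fk} can be rewritten as
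\[
 p(z)=z\sigma(1-w^k)+(m-1)w^{N-1}+w^N\bigl(e+zu(z)\bigr).
\]
So, near $z_k$, we have $p(z)\in E(z)$ if and only if $e+zu(z)\in E(z)$. Since $u(z)$ is small, Lemma~\ref{lem:cone} makes this equivalent to $u(z)\in C(z)$. Proposition~\ref{prop:marked} completes the proof.
\end{proof}

\subsection*{Transport to the parameter plane}
The cone is invariant under multiplication by $w$. In terms of addresses, this lengthens a constant run by one pair of digits, and it is the stationary operation that repeats the vacancy.

\begin{theorem}[Stationary transport]\label{thm:transport}
Let $z_*$ be a corner parameter at which there is a loop witness, and put $w_*:=-z_*^2$. Then there is $R>0$ such that, for all large $n$, the disk $|z-z_*|<R|w_*|^n$ contains a hole of $\W_m$. Consequently, every neighborhood of $z_*$ contains infinitely many holes.
\end{theorem}

\begin{proof}
Let $u$ and $(\Gamma,q)$ be as in Definitions~\ref{def:corner} and~\ref{def:loop}, and put $u_n(z):=u(z)/w^n$. On a fixed neighborhood of $z_*$ we have $\Gamma\subset C(z)$ and $q\notin C(z)$. Since $wC(z)=C(z)$, on such a neighborhood we also have, for all $n$,
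\begin{equation}\label{eq:un}
 z\in\W_m\quad\Longleftrightarrow\quad u_n(z)\in C(z).
\end{equation}
At $z=z_*+w_*^nx$ with $x$ bounded, $(w/w_*)^n=(1+O(|w_*|^n))^n\to1$ as $n\to\infty$. Therefore
\begin{equation}\label{eq:linear}
 u_n(z_*+w_*^nx)\longrightarrow u'(z_*)\,x\qquad\text{locally uniformly on }\C .
\end{equation}
Choose $R$ so that $\Gamma$ lies in the open disk of radius $R|u'(z_*)|/2$ about $0$. For large $n$, the function $u_n$ is univalent on $|z-z_*|<R|w_*|^n$ and its image contains that disk. The preimage $\Gamma_n$ of $\Gamma$ is then a Jordan curve surrounding the preimage $c_n$ of $q$. By \eqref{eq:un}, $\Gamma_n\subset\W_m$ and $c_n\notin\W_m$.

The component $\mathcal H_n$ of $\C\setminus\W_m$ containing $c_n$ cannot meet $\Gamma_n$. It therefore lies inside $\Gamma_n$, and is a hole in the stated disk. The sets $\mathcal H_n$ are nonempty and open, and their diameters tend to zero. Hence infinitely many of them are distinct.
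\end{proof}

\section{Proof of the main theorem and accumulation of holes}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:asymptotics}, an open neighborhood of $z_\infty$ contains $z_k$ for all large even $k$. By Theorem~\ref{thm:base}, such a $z_k$ is a corner parameter with a loop witness. Theorem~\ref{thm:transport} gives infinitely many holes in the neighborhood.
\end{proof}

Let $\mathcal A_m$ be the set of points each of whose neighborhoods contains infinitely many holes of $\W_m$. It is a closed subset of $\partial\W_m$.

\begin{corollary}[Uncountably many accumulation points]\label{cor:perfect}
For every $m\ge1$ and every large even $k$, the parameter $z_k$ lies in a perfect subset of $\mathcal A_m$ in which algebraic numbers are dense. In particular, $\mathcal A_m$ is uncountable in every neighborhood of $z_\infty$.
\end{corollary}

\begin{proof}
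Fix a large even $k$. By Lemma~\ref{lem:tip}(ii) with $n=1$, every address of $wr$ at $z_k$ satisfies $a\equiv(m-1)w^2$ and $b\equiv0\pmod{w^3}$. By compactness, the same holds for the addresses of
\[
 wr+zw^3x=(m-1)w^2+w^3(e+zx)
\]
when $(z,x)$ is close to $(z_k,0)$. These points have modulus less than $9/10$. Lemma~\ref{lem:cone} therefore gives an open neighborhood $\mathcal N\subset\B$ of $z_k$ and $\eps>0$ such that
\begin{equation}\label{eq:subcorner}
 wr+zw^3x\in C(z)\quad\Longleftrightarrow\quad x\in C(z)\qquad(z\in\mathcal N,\ |x|<\eps).
\end{equation}
Shrink $\mathcal N$ so that $r\ne0$ on it and each of its points carries a loop witness. Let $Z$ be the set of corner parameters in $\mathcal N$. It contains $z_k$, consists of algebraic numbers, and lies in $\mathcal A_m$ by Theorem~\ref{thm:transport}.

Take $z_*\in Z$, with function $u$, and set
\[
 \tilde u_n:=\frac{u/w^n-wr}{zw^3}\in\mathbb Q(z).
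\]
By \eqref{eq:linear} and Hurwitz's theorem, for large $n$ this function has a simple zero $z_*+w_*^nx_n$, where $x_n$ tends to a nonzero limit. By \eqref{eq:un} and \eqref{eq:subcorner}, this zero is a corner parameter with function $\tilde u_n$. Thus $Z$ has no isolated points, and its closure is the required perfect set.
\end{proof}

\begin{remark}[The base parameters]
Multiplying $F_k$ by $1-w^2$ shows that $z_k$ is a root of the integer polynomial
\[
 w^2+mw-1+mz\,w^{k+1}-w^{2k+M+1}(1+w)(m-1+w),\qquad w=-z^2 .
\]
Its leading and constant coefficients are $\pm1$, so $z_k$ is an algebraic unit. We have not computed how large $k$ must be, and we make no claim about the particular holes pictured in~\cite{OP}.
\end{remark}

\begin{remark}[Comparison with symmetric digits]
The set $\W_1\cap\D$ is contained in the Barnsley--Harrington locus, which contains the annulus $2^{-1/2}\le|z|<1$; see~\cite[Lemma~3.2.1]{CKW}. Since $|z_\infty|>2^{-1/2}$ for $m=1$, our holes lie in the interior of that locus. They are therefore not inherited from the holes found in \cite{Bandt,CKW}.
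\end{remark}

\appendix

\section{Finite verification of the base words}\label{app:words}

This appendix proves Lemma~\ref{lem:words}. The extremal words that appear are greedy and lazy expansions in base $\beta$, but no general theory is needed. Put
\[
 y_0:=\beta^2+\beta=V(w^{-1}e),\qquad h_-:=-2\beta^2+\beta(J-1),\qquad h_+:=J-2\beta^2+\rho .
\]
Since $(\beta-\rho)J=\beta+\rho$, we have
\begin{equation}\label{eq:gap}
 h_+-h_-=(1-\rho)J>0 .
\end{equation}
We also use $\beta^3=m\beta^2+\beta\ge y_0>4$.

\subsection{The two overlaps}\label{app:overlaps}
Let $\chi:=w^2+w^6+w^{10}+\cdots$, so that $0<V(\chi)<1$. Define
\begin{align*}
 b^{(1)}&:=w^{-1}e-\chi, & b^{(2)}&:=w^{-2}+(m-1)+w\sigma-\chi,\\
 b^{(3)}&:=w^{-3}+b^{(1)}, & b^{(4)}&:=w^{-3}+b^{(2)}.
\end{align*}
These are words, because $w^{-1}e$ and $w\sigma$ have the digit $m$ at every positive even exponent. Their digits are not eventually constant. Like the four base words of~\cite{Esp}, they form a parallelogram. From $w^{-1}e=w^{-2}\sigma+w^{-1}\sigma$ and $w^{-1}\sigma=m+w\sigma$ we get
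\[
 b^{(1)}-b^{(2)}-\sigma=b^{(3)}-b^{(4)}-\sigma=(w^{-2}-1)s .
\]
The right side has value $0$ and weight $(\beta^2-1)J>0$. This proves Lemma~\ref{lem:words}(i) with
\[
 y_1:=y_0-V(\chi),\qquad y_2:=y_1+\beta^3 .
\]
Note that $1<y_1<y_0<y_2$.

\subsection{The gap}

\begin{lemma}[Extremal weights]\label{lem:extremal}
Let $b$ be a word.
\begin{enumerate}[label=(\roman*)]
\item If $V(b)=y_0$ and the digits of $b$ are not eventually equal to $m$, then $H(b)\le h_-$.
\item If $1+V(b)=y_0$, then $J+H(b)\ge h_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The only word in $w^{-1}\Sigma$ with value $y_0$ is $w^{-1}e$, which is excluded. If $b$ has a nonzero digit at an exponent at most $-3$, then $\beta^3\ge y_0$ forces $b=w^{-3}$, and $H(b)=-3\beta^3<h_-$. In the remaining case $b-w^{-2}$ is a word of value $\beta$. Hence $b=w^{-2}+w^{-1}c$ with $c\in\Sigma$ and $V(c)=1$.

If $c_0\ne0$, then $c=1$. If $c_0=0$ and $c_1<m$, then $r-c$ is a word of value $0$, so $c=r$, which is excluded. Otherwise $c=mw+w^2c'$, where $c'\in\Sigma$ again has value $1$. Iterating, we find that either $c=\sigma$, or $c=\sigma-w^{2j}s$ for some $j\ge0$. In all cases $H(c)\le J$, and so
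\[
 H(b)=-2\beta^2+\beta\bigl(H(c)-1\bigr)\le h_- .
\]

(ii) We must show that $H(b)\ge\rho-2\beta^2$. If $b\in w^{-1}\Sigma$, then
\[
 H(b)\ge-V(b)=1-\beta-\beta^2>\rho-2\beta^2 .
\]
Otherwise, since $V(b)<\beta^3$, we have $b=w^{-2}+c$ for a word $c$ of value $\beta-1=m-1+\rho$. Then $c\in\Sigma$ and $c_0\le m-1$. Thus $H(c)\ge V(c)-c_0\ge\rho$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
Part (i) was proved in Section~\ref{app:overlaps}. By \eqref{eq:gap} we can fix $h_*\in(h_-,h_+)$. We claim that (ii) holds for every $y_*>y_0$ sufficiently close to $y_0$; such a $y_*$ lies in $(y_1,y_2)$.

If not, one of the two assertions in (ii) fails along a sequence of values of $y_*$ decreasing to $y_0$. The offending words have bounded value, so they lie in a common compact set $w^{-n}\Sigma$. Pass to a subsequence converging to a word $b$.

If the second assertion fails, then $1+V(b)=y_0$ and $J+H(b)\le h_*<h_+$, contrary to Lemma~\ref{lem:extremal}(ii). If the first fails, then $V(b)=y_0$ and $H(b)\ge h_*>h_-$. By Lemma~\ref{lem:extremal}(i), all digits of $b$ from some exponent on equal $m$. The approximating words eventually agree with $b$ below that exponent, so their values are at most $V(b)=y_0$. This contradicts $y_*>y_0$.
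\end{proof}

\end{document}
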